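\documentclass[11pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{nosep}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hY}{\widehat Y}

\begin{document}

\begin{center}
{\large\bf Inverse and equivariant Kazhdan--Lusztig polynomials\\ of braid matroids and Dowling geometries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
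\end{center}

\noindent\textbf{Abstract.}
We give closed formulas for the equivariant Kazhdan--Lusztig and $Z$-polynomials of the braid matroid $K_n$, and for their inverses, under the full symmetric group $\Sn$. We show that the coefficients of the inverse Kazhdan--Lusztig and inverse $Z$-polynomials of every Dowling geometry count permutations of rooted triangular cacti. This solves a problem of Ferroni and Larson, which was open even for braid matroids. We also prove that both inverse polynomials are log-concave for every Dowling geometry. The formulas come from transferring palindromicity from series-parallel networks through a plethystic substitution. As a consequence, we determine all four ordinary polynomials for the reflection arrangements of $G(m,m,n)$, including type~$D$.

\section{Introduction}

To every loopless matroid $M$, Elias, Proudfoot, and Wakefield~\cite{EPW} attached a Kazhdan--Lusztig polynomial $P_M(t)$. It is determined by a degree bound and by the palindromicity of the $Z$-polynomial $Z_M(t)$ of Proudfoot, Xu, and Young~\cite{PXY,BV}. Inverting these two invariants in the incidence algebra of the lattice of flats gives, up to sign, the inverse Kazhdan--Lusztig polynomial $Q_M(t)$ of Gao and Xie~\cite{GX} and the inverse $Z$-polynomial $Y_M(t)$ of Ferroni, Matherne, Stevens, and Vecchi~\cite{FMSV}. All four polynomials have nonnegative coefficients by the Hodge theory of Braden, Huh, Matherne, Proudfoot, and Wang~\cite{BHMPW}, but that theory does not say what the coefficients count. When a finite group acts on $M$, each polynomial lifts to one with coefficients in the representation ring~\cite{GPY,PXY,Pro,GLX}.

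The braid matroid $K_n$, the graphic matroid of the complete graph on $n$ vertices, motivated much of this theory. Gedeon, Proudfoot, and Young~\cite[\S4]{GPY} found a functional equation for the polynomials $P_{K_n}^{\Sn}(t)$ and computed their linear terms, leaving an explicit formula open. Proudfoot and Young~\cite{PY} and Tosteson~\cite{Tos} studied a fixed coefficient as $n$ grows. Ferroni and Larson~\cite{FL1} proved that the coefficients of $P_{K_n}(t)$ and $Z_{K_n}(t)$ count quasi series-parallel matroids, and they later extended this result to Dowling geometries~\cite{FL2}.

Two questions remained. First, the description in~\cite{FL1} is equivariant only for a subgroup $\mathfrak S_{n-1}$, and it does not appear to extend to $\Sn$; see~\cite[\S1]{FL2}. Second, it does not cover the inverse polynomials. Ferroni and Larson~\cite[Problem~5.1]{FL2} asked for a combinatorial interpretation of the coefficients of $Q_M(t)$ for Dowling geometries, and raised the same question for $Y_M(t)$. The closest earlier result is the formula of Gao, Proudfoot, Yang, and Zhang~\cite{GPYZ} for the leading coefficient of $Q_{K_n}(t)$. We answer both questions.

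Our answers involve two classical structures. A \emph{triangular cactus} is a connected graph in which every edge lies on exactly one cycle and every cycle is a triangle. A \emph{network} is a single edge, or an unordered series or parallel composition of at least two networks, none of which is a composition of the same kind. A series composition of $k$ pieces creates $k-1$ \emph{junctions}. A network is \emph{reduced} if no series composition in it has two single edges among its pieces. Summing over $n\ge1$, let $T$, $N$, and $R$ be the Frobenius characteristics of the permutation representations of $\Sn$ on, respectively,
\begin{itemize}
\item rooted triangular cacti with vertex set $[n]$, where $t$ marks triangles;
\item networks with edge set $[n]$, where $t$ marks junctions;
\item reduced networks with edge set $[n]$, where $t$ marks junctions.
\end{itemize}
Square brackets denote plethysm. Put $H=\sum_{k\ge0}h_k$, and let $\ell_k$ be the component of degree $k$ of $\ell=\sum_{d\ge1}\frac{\mu(d)}d\log(1+p_d)$. We first determine all four invariants of $K_n$ under $\Sn$.

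\begin{thm}\label{thm:braid}
We have
\begin{align*}
\sum_{n\ge1}\ch P_{K_n}^{\Sn}(t)&=R\sum_{k\ge0}(-t)^ke_k[h_2[R]],\\
\sum_{n\ge1}\ch Z_{K_n}^{\Sn}(t)&=N\sum_{k\ge0}(-t)^ke_k[h_2[N]],\\
\sum_{n\ge1}(-1)^{n-1}\ch Q_{K_n}^{\Sn}(t)&=\frac{(1+tT)\,H\bigl[t(\ell[T]-T)\bigr]-1}{t},\\
\sum_{n\ge1}(-1)^{n-1}\ch Y_{K_n}^{\Sn}(t)&=T+\sum_{k\ge2}(1+t^{k-1})\,\ell_k[T].
\end{align*}
\end{thm}

The formulas show that the coefficients of $P_{K_n}^{\Sn}(t)$ need not be permutation representations (Proposition~\ref{prop:notperm}). Thus no description of the kind found in~\cite{FL1} exists for the full group.

We adapt the strategy by which Xie, Zhang, and Zhong~\cite{XZZ} passed from a subgroup to the full automorphism group of the thagomizer matroid. They express a candidate through a series already known to be palindromic, transfer the palindromicity by a symmetric function identity, and conclude from the degree bound. Their comparison series comes from cycles. Ours is $N$, a choice suggested by the series-parallel models of~\cite{FL1}. Reduced networks violate the degree bound, but only in the middle degree. The new point is that this excess is exactly $T$ and can be removed by one plethystic substitution.

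We next turn to the Dowling geometry $B_n(G)$ of rank $n$ over a finite group $G$ of order $m$. It is $K_{n+1}$ when $m=1$ and the matroid of the Coxeter arrangement of type $B_n$ when $m=2$. A \emph{cactus permutation} of $[n]$ is a disjoint union of rooted triangular cacti with total vertex set $[n]$, together with a permutation of the set of roots. A \emph{component} consists of a cycle of this permutation and the cacti rooted on it. A \emph{$G$-labeling} is a map $[n]\to G$ sending the least vertex of each component to the identity. A \emph{coloring} makes each cycle red, blue, or green, with green allowed only for cycles of length two.

\begin{thm}\label{thm:inverse}
Let $G$ be a finite group and let $n,i\ge0$.
\begin{enumerate}[label={(\alph*)},font=\normalfont]
\item The coefficient $[t^i]Q_{B_n(G)}(t)$ is the number of $G$-labeled cactus permutations of $[n]$ with $i$ triangles in which the least vertex of every component is a root.
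\item The coefficient $[t^i]Y_{B_n(G)}(t)$ is the number of colored $G$-labeled cactus permutations of $[n]$ in which the numbers of triangles, roots on blue cycles, and green cycles add up to $i$.
\end{enumerate}
For braid matroids and $0\le 2i<n$, we have
\[
[t^i]Y_{K_n}(t)=[t^{n-1-i}]Y_{K_n}(t)=\frac{(n-1)!}{i!}\Bigl(\frac n2\Bigr)^{i}.
\]
\end{thm}

We obtain this result from Theorem~\ref{thm:master}, which gives the characters of both inverse polynomials under $(G\wr\Sn)\rtimes\Aut(G)$. Cacti have appeared before in connection with leading coefficients. They count the leading coefficient of $P_{K_{2n}}(t)$, as conjectured in~\cite{EPW} and proved in~\cite{FL1}, and unions of rooted cacti are used in~\cite{GPYZ}.

Gao and Xie~\cite{GX} conjectured that $Q_M(t)$ is always log-concave. This holds for paving, thagomizer, and fan matroids~\cite{XZ,GLX2,GLL}, but Badalov~\cite{Bad} found counterexamples in general. The corresponding conjecture for $Y_M(t)$ is due to Gao, Ruan, and Xie~\cite{GRX}, who verified it for sparse paving matroids. Our formulas are explicit enough to decide both questions for Dowling geometries.

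\begin{thm}\label{thm:lc}
For every finite group $G$ and every $n\ge0$, the coefficient sequences of $Q_{B_n(G)}(t)$ and $Y_{B_n(G)}(t)$ are log-concave and have no internal zeros. In particular, this holds for all braid matroids.
\end{thm}

Finally, let $D_n(G)$ be obtained from $B_n(G)$ by deleting its $n$ joints, the elements that correspond to coordinate hyperplanes. For cyclic $G$, this is the matroid of the reflection arrangement of $G(m,m,n)$. Throughout the paper we put $a=1/m$. Write $T(x),N(x),R(x)$ for the exponential generating functions underlying $T,N,R$, and set
\[
f_B(x)=\sum_{n\ge0}f_{B_n(G)}(t)\frac{x^n}{m^nn!}\qquad(f\in\{P,Z,Q,Y\}).
\]
These four series are given explicitly in Section~\ref{sec:inverse}.

\begin{cor}\label{cor:D}
Let $m,n\ge2$, and put $\Theta(u)=a(1+t)+a^2t\,(u-tu^3/3)$. The polynomials $P$, $Z$, $Q$, and $Y$ of $D_n(G)$ are $m^nn!$ times the coefficients of $x^n$ in, respectively,
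\begin{gather*}
(1+atx)P_B(x)-x\Theta(R(x)),\qquad Z_B(x)-x\Theta(N(x)),\\
\bigl(1-x\Theta(-T(x))\bigr)Q_B(x),\qquad \bigl(1-x\Theta(-T(x))\bigr)Y_B(x).
\end{gather*}
\end{cor}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:dowling} describes the flats fixed by a symmetry and gives a criterion for recognizing the inverse polynomials. The comparison series are studied in Section~\ref{sec:series}, and Theorem~\ref{thm:braid} follows in Section~\ref{sec:proof}. Section~\ref{sec:inverse} contains the proofs of Theorem~\ref{thm:inverse} and Corollary~\ref{cor:D}, and Section~\ref{sec:lc} that of Theorem~\ref{thm:lc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Class functions and plethysm}

Let $\Lambda_n$ be the space of complex symmetric functions of degree $n$, and put $\widehat\Lambda=\prod_{n\ge0}\Lambda_n[t]$. The plethysm $f[A]=f\circ A$ is defined when $A$ has no component of degree zero. It is a $\mathbb C[t]$-algebra map in $f$, and $p_k[A]$ is obtained from $A$ by substituting $p_j\mapsto p_{jk}$ and $t\mapsto t^k$. The series $p_1+(\text{terms of higher degree})$ form a group under plethysm. We use the standard identities
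\begin{gather*}
H[A+A']=H[A]H[A'],\qquad H[-A]=\sum_{k\ge0}(-1)^ke_k[A],\\
H[\ell]=1+p_1,\qquad \ell_1=p_1,\qquad \ell_2=-h_2.
\end{gather*}

The Frobenius characteristic identifies $A\in\widehat\Lambda$ with a class function $\sigma\mapsto A(\sigma;t)$ on permutations of finite sets. Under this identification,
\begin{equation}\label{eq:pleth}
(f\circ A)(\sigma;t)=\sum_{\pi}f(\sigma_\pi;t)\prod_{O}A(\sigma_O;t^{|O|}).
\end{equation}
Here $\pi$ runs over the set partitions fixed by $\sigma$, and $\sigma_\pi$ is the induced permutation of the blocks. The product is over the cycles $O$ of $\sigma_\pi$, and $\sigma_O$ is the restriction of $\sigma^{|O|}$ to one block in $O$. For graded representations, \eqref{eq:pleth} is the character formula for their composition product; see~\cite[Chapter~I, Appendix~A]{Mac} and~\cite{BLL}. It extends to all class functions because both sides are polynomial in the character values.

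The specialization $p_1\mapsto x$, $p_k\mapsto0$ for $k\ge2$ sends $A$ to its exponential generating function $A(x)$. It turns plethysm into composition in $x$.

\subsection{The four equivariant polynomials}

We call a polynomial $f$ \emph{$d$-palindromic} if $t^df(t^{-1})=f(t)$. Note that
\begin{equation}\label{eq:unique}
\text{a $d$-palindromic polynomial of degree less than $d/2$ is zero.}
\end{equation}
Let $g$ be an automorphism of the lattice of flats $\cL(M)$, and let $\cL(M)^g$ be the poset of fixed flats. Write $P_M(g;t)$ for the character of the equivariant Kazhdan--Lusztig polynomial at $g$, and similarly for the other three invariants. Taking traces in~\cite[Corollary~A.5]{BHMPW} gives the following characterization. We have $P_M(g;t)=1$ if $\rk M=0$ and $\deg P_M(g;t)<\frac12\rk M$ otherwise, and
\begin{equation}\label{eq:Z}
Z_M(g;t)=\sum_{F\in\cL(M)^g}t^{\rk F}P_{M/F}(g;t)
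\end{equation}
is $(\rk M)$-palindromic.

Applied to all intervals, $P$ and $Z$ are invertible elements of the incidence algebra of $\cL(M)^g$. Let $\hQ$ and $\hY$ be their inverses. The definitions in~\cite{Pro,GLX} then read
\[
Q_M(g;t)=(-1)^{\rk M}\hQ_M(g;t),\qquad Y_M(g;t)=(-1)^{\rk M}\hY_M(g;t).
\]
The ordinary polynomials are the values at $g=1$. We need the familiar multiplicativity in a form that allows the summands to be permuted.

\begin{lem}\label{lem:mult}
Suppose that $g$ permutes the factors of $\cL(M)=\prod_j\cL(M_j)$. Choose one factor $M_O$ in each cycle $O$ of this permutation. For $f\in\{P,Z,\hQ,\hY\}$,
\[
f_M(g;t)=\prod_Of_{M_O}(g^{|O|};t^{|O|}).
\]
\end{lem}

\begin{proof}
We have $\cL(M)^g\cong\prod_O\cL(M_O)^{g^{|O|}}$, where ranks in the factor $O$ are multiplied by $|O|$. Let $P'$ and $Z'$ be the proposed products, and assume $\rk M>0$. Induction on the rank and~\eqref{eq:Z} give $Z_M(g;t)-Z'=P_M(g;t)-P'$. This difference vanishes by~\eqref{eq:unique}. Inverses in the incidence algebra of a product are taken factor by factor, which gives the other two cases.
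\end{proof}

\section{Dowling geometries and their symmetries}\label{sec:dowling}

\subsection{Fixed flats}

Let $X$ be a free $G$-set with $n$ orbits. A \emph{$G$-partition} of $X$ is a $G$-invariant set partition on whose blocks $G$ acts freely. The flats of $B_n(G)$ are the pairs $F=(X_0,\pi)$, where $X_0\subseteq X$ is $G$-stable and $\pi$ is a $G$-partition of $X\setminus X_0$. One moves up by merging blocks with one another or into $X_0$, and $\rk F=n-|\pi/G|$. By Dowling~\cite[Theorem~2]{Dow}, the interval above $F$ is the Dowling lattice of the free $G$-set $\pi$. The interval below $F$ is the product of the Dowling lattice of $X_0$ and one partition lattice for each $G$-orbit of blocks.

A \emph{symmetry} of $X$ is a bijection $g$ such that, for some $\alpha\in\Aut(G)$, we have $g(\gamma x)=\alpha(\gamma)g(x)$ for all $\gamma\in G$ and $x\in X$. For $n\ge1$ the symmetries form the group $(G\wr\Sn)\rtimes\Aut(G)$. They induce all automorphisms of $B_n(G)$ when $m\ge2$ and $n\ge3$~\cite{Bon}.

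If $g$ fixes a $G$-partition $\pi$, it induces a symmetry $g_\pi$ of $\pi$. For a cycle $O$ of $g$ on $\pi/G$, choose a block representing an element of $O$ and identify it with its image in $X/G$. Let $g_O$ be the permutation of this block induced by $g^{|O|}$. Its cycle type does not depend on the choice.

\subsection{A convolution group}

Consider functions $D(g;t)\in\mathbb C[t]$ on isomorphism classes of pairs $(X,g)$, where $X$ is a finite free $G$-set and $g$ is a symmetry of $X$. Define
\[
(DD')(g;t)=\sum_{X=X_1\sqcup X_2}D(g|_{X_1};t)D'(g|_{X_2};t),\qquad
(D\circ A)(g;t)=\sum_{\pi}D(g_\pi;t)\prod_OA(g_O;t^{|O|}).
\]
The first sum is over decompositions into subsets stable under $G$ and $g$. The second is over $G$-partitions of $X$ fixed by $g$. Let $E$ be the function with constant value $1$. For $G\wr\Sn$, the second operation is the wreath product plethysm studied by Henderson~\cite{Hen}; see~\cite{ER} for its enumerative form.

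\begin{lem}\label{lem:rules}
We have
\begin{gather*}
(DD')\circ A=(D\circ A)(D'\circ A),\qquad E\circ(A+A')=(E\circ A)(E\circ A'),\\
(D\circ A')\circ A=D\circ(A'\circ A).
\end{gather*}
\end{lem}

\begin{proof}
Splitting the blocks of a fixed $G$-partition into two stable subsets is the same as splitting $X$ and then partitioning both parts. This proves the first identity. It also proves the second, once the product over $O$ is expanded.

The left side of the third identity is a sum over pairs $\pi\le\pi'$ of fixed $G$-partitions. Fix $\pi'$ and choose a block for each cycle $O'$ on $\pi'/G$. Then $\pi$ amounts to a $g_{O'}$-stable partition of each chosen block. A cycle of length $k$ on the parts of this partition gives a cycle of length $k|O'|$ on $\pi/G$, and the two cycles induce the same permutation of a part. By~\eqref{eq:pleth}, the sum over $\pi$ equals $D(g_{\pi'};t)\prod_{O'}(A'\circ A)(g_{O'};t^{|O'|})$.
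\end{proof}

Let $\cG$ consist of the pairs $(D,A)$ such that $D$ takes the value $1$ on the empty set and $A=p_1+(\text{terms of higher degree})$. By Lemma~\ref{lem:rules}, it is a group under
\begin{equation}\label{eq:law}
(D,A)*(D',A')=\bigl(D\cdot(D'\circ A),\ A'\circ A\bigr).
\end{equation}
An element $f=(D,A)$ assigns a polynomial $f(M,g)$ to each Dowling geometry with a symmetry, by means of $D$, and to each braid matroid with a vertex permutation, by means of $A$. For a fixed flat $F=(X_0,\pi)$, put
\begin{equation}\label{eq:lower}
f(F,g)=D(g|_{X_0};t)\prod_OA(g_O;t^{|O|}).
\end{equation}
For a braid matroid, $F$ is a set partition and we omit the first factor. In both cases, \eqref{eq:law} says that
\begin{equation}\label{eq:conv}
(f*f')(M,g)=\sum_{F\in\cL(M)^g}f(F,g)\,f'(M/F,g).
\end{equation}

The four invariants define elements $P,Z,\hQ,\hY$ of $\cG$. By Lemma~\ref{lem:mult}, their values~\eqref{eq:lower} are the invariants of $M|_F$. Hence $\hQ=P^{-1}$ and $\hY=Z^{-1}$ in $\cG$. The function $t^{\rk M}$ is the element
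\[
\zeta=\bigl(E\circ(tp_1),J\bigr),\qquad J=\sum_{k\ge1}t^{k-1}h_k,
\]
and~\eqref{eq:Z} becomes $Z=\zeta*P$.

Call $f\in\cG$ \emph{palindromic} if every $f(M,g)$ is $(\rk M)$-palindromic. Call it \emph{small} if $\deg f(M,g)<\frac12\rk M$ whenever $\rk M>0$.

\begin{prop}\label{prop:recognize}
If $y\in\cG$ is palindromic and $y*\zeta$ is small, then $y=\hY$ and $y*\zeta=\hQ$.
\end{prop}

\begin{proof}
Either property of $f$ passes to the products~\eqref{eq:lower}, with $\rk F$ in place of $\rk M$. By~\eqref{eq:conv}, both properties are therefore preserved by $*$. Thus
\[
y*Z=(y*\zeta)*P
\]
is both palindromic and small. By~\eqref{eq:unique}, it is the identity of $\cG$.
\end{proof}

\section{Networks, cacti, and their generating functions}\label{sec:series}

Define
\[
\kappa=p_1H[-th_2],\qquad
\nu=p_1+\sum_{k\ge2}(1+t^{k-1})\ell_k,\qquad
\rho=\frac{(1+tp_1)H[t(\ell-p_1)]-1}{t}.
\]
The next lemma records standard decompositions. The exponential generating function version of the statement about $N$ is due to Drake~\cite[Example~1.5.1]{Dra} and is used in~\cite{FL1}.

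\begin{lem}\label{lem:inverses}
The plethystic inverses of $\kappa,\nu,\rho$ are $T,N,R$, respectively. Moreover, $\rho=J\circ\nu$ and $N=R\circ J$.
\end{lem}

\begin{proof}
A rooted cactus consists of its root and a set of triangles through the root, each carrying an unordered pair of rooted cacti. Thus $T=p_1H[th_2[T]]$, that is, $\kappa[T]=p_1$.

Since $J[A]=(H[tA]-1)/t$ and $H[\ell[tp_1]]=1+tp_1$, the inverse of $J$ is $\sum_{k\ge1}t^{k-1}\ell_k$. Let $N_s$ and $N_p$ be the series of the networks that are not series compositions and not parallel compositions, respectively. Then
\[
N=J[N_s],\qquad 1+N=H[N_p],\qquad N_s+N_p=N+p_1.
\]
Solving the first two equations and substituting in the third gives $\nu[N]=p_1$.

From $t\nu=\ell[tp_1]+t(\ell-p_1)$ we get $J\circ\nu=\rho$. Each network arises uniquely from a reduced one by replacing every edge with a nonempty set of edges in series. Hence $N=R\circ J$, and $R\circ\rho=N\circ\nu=p_1$.
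\end{proof}

For Dowling geometries we need two more series,
\[
c_Y=th_2-\sum_{k\ge1}(1+t^k)\ell_k,\qquad c_Q=\sum_{k\ge1}(t\ell_{k+2}-\ell_k).
\]
Because $\ell_2=-h_2$, they satisfy
\begin{equation}\label{eq:c}
c_Y+t\nu=c_Q.
\end{equation}
Give the monomial $t^ip_\lambda$ the \emph{weight} $|\lambda|-2i$. In degree $n$, the conditions $i<n/2$ and $i<(n-1)/2$ mean that the weight is at least one and at least two, respectively.

\begin{prop}\label{prop:transfer}
\leavevmode
\begin{enumerate}[label={(\alph*)},font=\normalfont]
\item The components of degree $n$ of $\nu[T]$ and $c_Y[T]$ are $(n-1)$-palindromic and $n$-palindromic, respectively.
\item All terms of $\rho[T]-p_1$ have weight at least two, and all terms of $c_Q[T]$ have weight at least one.
\end{enumerate}
\end{prop}

\begin{proof}
A cactus with $i$ triangles has $2i+1$ vertices. So $T$ is homogeneous of weight one, and $p_k[T]$ is homogeneous of weight $k$. It follows that $f\mapsto f[T]$ preserves weights. In particular, for $f\in\Lambda_k$, the component of degree $n$ of $f[T]$ lies in $t^{(n-k)/2}\Lambda_n$, and it vanishes unless $n-k$ is even.

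Multiplication by $t^{(n-k)/2}$ turns $d$-palindromic polynomials into $(d+n-k)$-palindromic ones. The components of degree $k$ of $\nu$ and $c_Y$ are visibly $(k-1)$-palindromic and $k$-palindromic. This proves~(a).

The $k$th summand of $c_Q$ has weight $k$, which proves the second assertion of~(b). For the first, write $\ell_{\ge r}=\sum_{k\ge r}\ell_k$. Since $p_1H[t\ell_{\ge2}]=\kappa\,H[t\ell_{\ge3}]$, we have
\begin{equation}\label{eq:rho}
\rho-\kappa=\sum_{j\ge1}t^{j-1}h_j[\ell_{\ge2}]+\kappa\sum_{j\ge1}t^jh_j[\ell_{\ge3}].
\end{equation}
The terms of the first sum have weight at least $2j-2(j-1)=2$. The series $\kappa$ has weight one, so the remaining terms have weight at least $1+3j-2j\ge2$. Finally, $\rho[T]-p_1=(\rho-\kappa)[T]$ by Lemma~\ref{lem:inverses}.
\end{proof}

\section{Proof of Theorem~\ref{thm:braid} by transfer of palindromicity}\label{sec:proof}

We now determine the four invariants for both families at once. In each pair below, the first entry gives the character at every symmetry of every $B_n(G)$.

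\begin{thm}\label{thm:master}
In the group $\cG$,
\begin{align*}
\hY&=\bigl(E\circ c_Y[T],\ \nu[T]\bigr),& Z&=\bigl(E\circ(-c_Y[N]),\ \kappa[N]\bigr),\\
\hQ&=\bigl(E\circ c_Q[T],\ \rho[T]\bigr),& P&=\bigl(E\circ(-c_Q[R]),\ \kappa[R]\bigr).
\end{align*}
\end{thm}

\begin{proof}
Put $y=(E\circ c_Y[T],\nu[T])$. Lemmas~\ref{lem:rules} and~\ref{lem:inverses} and equation~\eqref{eq:c} give
\[
y*\zeta=\bigl(E\circ(c_Y+t\nu)[T],\ J\circ\nu\circ T\bigr)=\bigl(E\circ c_Q[T],\ \rho[T]\bigr).
\]
On $B_n(G)$, a value of $E\circ c$ is a sum of products $\prod_Oc(g_O;t^{|O|})$. If $g_O$ permutes $n_O$ elements, then $\sum_O|O|n_O=n$. Proposition~\ref{prop:transfer}(a) therefore shows that $y$ is palindromic, and part~(b) shows that $y*\zeta$ is small. Proposition~\ref{prop:recognize} now gives $\hY$ and $\hQ$.

By~\eqref{eq:law}, the inverse of $(E\circ c,A)$ is $(E\circ(-c[A']),A')$, where $A'$ is the plethystic inverse of $A$. The inverses of $\nu[T]$ and $\rho[T]$ are $\kappa[N]$ and $\kappa[R]$. Since $T\circ\kappa=p_1$, the other two formulas follow.
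\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
Take the second entries in Theorem~\ref{thm:master}, and expand $\kappa=p_1\sum_{k\ge0}(-t)^ke_k[h_2]$.
\end{proof}

The restrictions to $\mathfrak S_{n-1}$ of the coefficients of $P_{K_n}^{\Sn}(t)$ are permutation representations~\cite{FL1}. The new character values, those at permutations without fixed points, can be negative.

\begin{prop}\label{prop:notperm}
If $n\ge8$ is divisible by four, then the character of $[t^{n/2-1}]P_{K_n}^{\Sn}(t)$ takes the value $-1$ at cycle type $(n-2,2)$.
\end{prop}

\begin{proof}
This coefficient lies in the part of $\kappa[R]$ of weight two. Since $\kappa[R]$ is inverse to $\rho[T]=p_1+(\text{terms of weight at least two})$, their parts of weight two are negatives of each other. By~\eqref{eq:rho}, that part of $\kappa[R]$ is
\[
\frac{1-H[-th_2[T]]}t-tp_1\ell_3[T].
\]
We extract the coefficient of $p_2p_{n-2}$ at $t=1$. The last term does not contribute. We have
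\[
H[-h_2[T]]=\exp\Bigl(-\sum_{k\ge1}\frac{p_k[T]^2+p_{2k}[T]}{2k}\Bigr),
\]
and $T\equiv p_1+\sum_{j\ge1}p_1p_{2j}/(2j)$ modulo products of three or more power sums. So the products of two power sums in the exponent have the form $p_k^2$ or $p_{2k}p_{4jk}$. None of them is $p_2p_{n-2}$, because $n-2>2$ and $4\nmid n-2$. Only the linear terms $-p_2/2$ and $-p_{n-2}/(n-2)$ contribute, and the required coefficient of $\kappa[R]$ is $-1/(2(n-2))$. The centralizer of a permutation of this cycle type has order $2(n-2)$.
\end{proof}

\section{Inverse polynomials and cactus permutations}\label{sec:inverse}

We now take dimensions, and in this section $T,N,R$ stand for $T(x),N(x),R(x)$. A partition of $X/G$ into $j$ blocks lifts to $m^{n-j}$ different $G$-partitions. Hence the series $\sum_nD(1_{B_n(G)};t)x^n/(m^nn!)$ of $D=E\circ c$ is $\exp(a\,c(x))$. We also have $\ell_k(x)=(-1)^{k-1}x^k/k$, and $T=xe^{tT^2/2}$ is odd in $x$. Theorem~\ref{thm:master} thus gives $P_B(x)=\exp(-a\,c_Q(R))$ and $Z_B(x)=\exp(-a\,c_Y(N))$. These are closed forms for series determined in~\cite{FL1,FL2}, where the dependence on $m$ through the exponent $1/m$ was observed. For the inverse polynomials, replacing $x$ by $-x$ gives
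\begin{align}
Q_B(x)&=\exp\Bigl(a\sum_{k\ge1}\Bigl(\frac{T^k}k-\frac{tT^{k+2}}{k+2}\Bigr)\Bigr),\label{eq:QB}\\
Y_B(x)&=\exp\Bigl(a\sum_{k\ge1}\frac{T^k}k+a\sum_{k\ge1}\frac{t^kT^k}k+a\,\frac{tT^2}2\Bigr).\label{eq:YB}
\end{align}
We use Lagrange inversion in the two forms
\begin{equation}\label{eq:lagrange}
[x^n]\Psi(T)=\frac1n[u^{n-1}]\Psi'(u)e^{ntu^2/2}=[u^n](1-tu^2)\Psi(u)e^{ntu^2/2}\qquad(n\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
A component with $r$ vertices has $m^{r-1}$ labelings. So if a class of components has exponential generating function $c(x)$, then $m^nn!\,[x^n]\exp(a\,c(x))$ enumerates the $G$-labeled structures on $[n]$ built from them. The components with $k$ roots have generating function $T^k/k$. The three terms in~\eqref{eq:YB} therefore enumerate red, blue, and green components, which proves~(b).

For~(a), differentiating $T=xe^{tT^2/2}$ gives $(1-tT^2)\,xT'=T$. Hence
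\[
x\frac{d}{dx}\Bigl(\frac{T^k}k-\frac{tT^{k+2}}{k+2}\Bigr)=T^k,
\qquad\text{and so}\qquad
r!\,[x^r]\Bigl(\frac{T^k}k-\frac{tT^{k+2}}{k+2}\Bigr)=\frac1r\cdot r!\,[x^r]T^k.
\]
Now $r!\,[x^r]T^k$ enumerates the sequences of $k$ rooted cacti on $[r]$. By symmetry, division by $r$ leaves those whose first root is the vertex $1$. Closing such a sequence into a cycle is a bijection onto the components with $k$ roots whose least vertex is a root. Together with~\eqref{eq:QB}, this proves~(a).

Finally, let $2i<n$ and $k=n-2i$. In the last formula of Theorem~\ref{thm:braid}, only $\ell_k[T]$ contributes to $t^i$ in degree $n$. By~\eqref{eq:lagrange},
\[
[t^i]Y_{K_n}(t)=n!\,[t^ix^n]\frac{T^k}k=(n-1)!\,\frac{(n/2)^i}{i!}.
\]
Palindromicity gives the coefficient of $t^{n-1-i}$.
\end{proof}

Applying~\eqref{eq:lagrange} to~\eqref{eq:QB} and~\eqref{eq:YB} also gives formulas with no implicitly defined series:
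\begin{align}
Q_{B_n(G)}(t)&=m^nn!\,[u^n]\,(1-tu^2)(1-u)^{a(t-1)}e^{atu+(n+a)tu^2/2},\label{eq:Qexp}\\
Y_{B_n(G)}(t)&=m^nn!\,[u^n]\,(1-tu^2)(1-u)^{-a}(1-tu)^{-a}e^{(n+a)tu^2/2}.\label{eq:Yexp}
\end{align}

\begin{rem}
For $K_4,\dots,K_7$, formula~\eqref{eq:Qexp} gives $6+t$, $24+10t$, $120+86t+15t^2$, and $720+756t+280t^2$. The leading coefficients agree with~\cite{GPYZ}.
\end{rem}

The same comparison method handles the deletion of the joints.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
A joint is an atom $(X_0,\pi)$ in which $X_0$ is a single orbit. Let $M_{r,s}$ be obtained from $B_{r+s}(G)$ by deleting $s$ joints, and call the corresponding orbits \emph{bare}. Since $m\ge2$, the atoms linking two orbits span both of their joints. The flats of $M_{r,s}$ are therefore the pairs $(X_0,\pi)$ in which $X_0$ is not a single bare orbit. If $X_0\ne\varnothing$, the interval above such a flat is a full Dowling lattice. If $X_0=\varnothing$, it is the lattice of some $M_{r',s'}$, whose bare orbits are the bare singleton blocks. The matroid $M_{0,1}$, the only one whose rank is not $r+s$, never arises in this way from another $M_{r,s}$.

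Put $\mathcal P(x,y)=\sum_{(r,s)\ne(0,1)}P_{M_{r,s}}(t)\,x^ry^s/(m^{r+s}r!\,s!)$, and define $\mathcal Z$ in the same way. With $z=x+y$, the description of the flats turns~\eqref{eq:Z} into
\begin{equation}\label{eq:mixed}
\mathcal Z(x,y)=(e^{atz}-1-aty)\,P_B(J(z))+\mathcal P(J(z)-y,\,y).
\end{equation}
We claim that
\begin{equation}\label{eq:mixedsol}
\mathcal P(x,y)=(1+aty)P_B(z)-y\Theta(R(z)),\qquad \mathcal Z(x,y)=Z_B(z)-y\Theta(N(z)).
\end{equation}
These candidates satisfy~\eqref{eq:mixed}, because $Z_B(z)=e^{atz}P_B(J(z))$ and $N=R\circ J$. In both, the coefficient of $x^0y^1$ vanishes. The substitution $(t,x,y)\mapsto(t^{-1},tx,ty)$ sends $\nu(z)$ to $t\nu(z)$, and hence $N(z)$ to $tN(z)$. It therefore fixes the second candidate, whose coefficients are thus palindromic. The first candidate equals
\[
P_B(z)-ay+aty\Bigl(P_B(z)-1-a\bigl(R(z)-\tfrac13tR(z)^3\bigr)\Bigr).
\]
Give $x$ and $y$ weight one and $t$ weight $-2$. All terms of $R=T\circ\kappa\circ R$ have weight at least one, since $P$ is small. As $P_B=\exp(-a\,c_Q(R))$, the large parenthesis has only terms of weight at least two. So all terms of the first candidate other than $1$ have positive weight, which is the degree bound. Induction on $r+s$ and~\eqref{eq:unique} prove~\eqref{eq:mixedsol}. Setting $x=0$ gives the first two formulas of the corollary.

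Next put $\hQ_D(x)=\sum_{n\ne1}\hQ_{D_n(G)}(t)x^n/(m^nn!)$ and $q=\rho(T)$. Summing the identity $\hQ*P=1$ over the flats of $D_n(G)$, with Lemma~\ref{lem:mult} for the restrictions, gives
\[
(\hQ_D(x)-1)P_B(q)+\mathcal P(q-x,x)=1.
\]
The same identity for $B_n(G)$ reads $Q_B(-x)P_B(q)=1$, and $R(q)=T$. Hence~\eqref{eq:mixedsol} yields
\[
\hQ_D(x)+atx=\bigl(1+x\Theta(T)\bigr)Q_B(-x).
\]
In the same way, $\hY*Z=1$ and $N(\nu(T))=T$ yield $\hY_D(x)=(1+x\Theta(T))Y_B(-x)$. Replacing $x$ by $-x$ completes the proof.
\end{proof}

\section{Log-concavity}\label{sec:lc}

Fix $n\ge1$; the case $n=0$ is trivial. The arguments use only that $0<a\le1$. Monotonicity of sequences is meant in the weak sense.

\subsection{The inverse Kazhdan--Lusztig polynomial}

Put
\[
L=\sum_{l\ge1}\frac{u^l}{l+2},\qquad S_k=\sum_{l=1}^k\frac1{l+2},\qquad \varepsilon=\frac{2a}n,\qquad \varphi=1-\varepsilon L,
\]
and, for $j\ge-1$ and $k\ge1$, define
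\[
C(j,k)=[u^{k-1}]\,(1-u)^{-a-1}\varphi^j\,(k-2aL).
\]
By~\eqref{eq:QB}, we have $Q_B(x)=\Psi(T(x))$ with $\Psi(u)=(1-u)^{-a}e^{-atu^2L}$, and $\Psi'=a(1-tu^2)\Psi/(1-u)$. The first form of~\eqref{eq:lagrange} gives
\[
Q_{B_n(G)}(t)=m^{n-1}(n-1)!\,[u^{n-1}]\,(1-tu^2)(1-u)^{-a-1}e^{ntu^2\varphi/2}.
\]
Since $n\varphi-2i=n-2i-2aL$, it follows that
\begin{equation}\label{eq:qi}
[t^i]Q_{B_n(G)}(t)=\frac{m^{n-1}(n-1)!}{n}\cdot\frac{(n/2)^i}{i!}\cdot C(i-1,n-2i)\qquad(0\le2i<n).
\end{equation}
We first show that $C(j,k)$ is log-concave in $k$. We then show that the factor $1/i!$ absorbs the effect of changing $j$. As in the work of Bender and Canfield~\cite{BC}, we control the coefficients of a series through its logarithmic derivative.

\begin{lem}\label{lem:C}
Let $j\ge0$ and $K=n-2j\ge1$. Write $b_h^{(k)}=[u^h](1-u)^{-a}\varphi^j(k-2aL)$, so that $C(j,k)=\sum_{h<k}b^{(k)}_h$.
\begin{enumerate}[label={(\alph*)},font=\normalfont]
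\item For $1\le k\le K$, we have $k=b_0^{(k)}\ge b_1^{(k)}\ge\dots\ge b_k^{(k)}\ge0$.
\item The sequence $C(j,1),\dots,C(j,K)$ is positive and log-concave.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with a general observation. Suppose that $\psi=\sum_h\psi_hu^h$ satisfies $u\psi'=\psi\sum_{l\ge1}x_lu^l$ with $1\ge x_1\ge x_2\ge\cdots$. If $\psi_0,\dots,\psi_h\ge0$, then
\begin{equation}\label{eq:mono}
(h+1)\psi_{h+1}-h\psi_h=x_1\psi_h+\sum_{l=1}^h(x_{l+1}-x_l)\psi_{h-l}\le\psi_h,
\end{equation}
and so $\psi_{h+1}\le\psi_h$. The coefficients $l/(l+2)$ of $uL'$ increase. Hence, for $c\ge0$, the coefficients of $u\frac{d}{du}\log(1-cL)=-c\,uL'/(1-cL)$ are nonpositive and decreasing. The hypothesis on the $x_l$ therefore holds both for
\[
\Phi=(1-u)^{-a}\varphi^j=\sum_hf_hu^h
\]
and for $\Phi\cdot(k-2aL)$.

For $\Phi$, we have $x_l=a-j\varepsilon\,[u^l](uL'/\varphi)$. Let $1\le l\le K$. Since $S_{l-1}\le(l-1)/3$, we have $1-\varepsilon S_{l-1}>1-K/n=2j/n$. Thus
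\[
j\varepsilon\,[u^l]\frac{uL'}\varphi\le j\varepsilon\,\frac l{l+2}\sum_{h<l}[u^h]\frac1\varphi\le\frac{l}{l+2}\cdot\frac{j\varepsilon}{1-\varepsilon S_{l-1}}\le\frac{al}{l+2},
\]
and so $x_l\ge2a/(l+2)$. For $h\le K$, the recurrence $hf_h=\sum_{l=1}^hx_lf_{h-l}$ now gives $f_h>0$ and $hf_h\ge2a[u^h]L\Phi$. Therefore $b_h^{(k)}=kf_h-2a[u^h]L\Phi\ge0$ for $h\le k\le K$. Inequality~\eqref{eq:mono} gives~(a), and also $f_0\ge\dots\ge f_K$.

Positivity in~(b) follows from~(a). Let $1\le k\le K-2$, and put $s_k=f_0+\dots+f_{k-1}$. Since $b_h^{(k+1)}=b_h^{(k)}+f_h$, we have
\[
\Delta_k:=C(j,k+1)-C(j,k)=s_k+b_k^{(k+1)}.
\]
By~(a),
\[
\Delta_{k+1}-\Delta_k=f_k+b_{k+1}^{(k+2)}-b_k^{(k+1)}\le f_k+b_k^{(k+2)}-b_k^{(k+1)}=2f_k.
\]
Moreover $0<C(j,k)\le ks_k$. Hence
\begin{equation}\label{eq:turan}
C(j,k+1)^2-C(j,k)C(j,k+2)=\Delta_k^2-C(j,k)(\Delta_{k+1}-\Delta_k)\ge\Delta_k^2-2ks_kf_k.
\end{equation}
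As $l$ runs from $1$ to $k$, the numbers $f_{k-l}$ increase and the numbers $1/(l+2)$ decrease. Chebyshev's sum inequality gives $[u^k]L\Phi\le s_kS_k/k$. From $S_k\le k/4+1/12$ we get $1-2S_k/k\ge\frac12-\frac1{6k}\ge\frac{k}{2(k+1)}$. Consequently
\[
\Delta_k=s_k+(k+1)f_k-2a[u^k]L\Phi\ge\frac{k}{2(k+1)}\,s_k+(k+1)f_k.
\]
The inequality of arithmetic and geometric means yields $\Delta_k^2\ge2ks_kf_k$, so~\eqref{eq:turan} is nonnegative.
\end{proof}

\begin{prop}\label{prop:Q}
The numbers $[t^i]Q_{B_n(G)}(t)$ with $0\le2i<n$ form a positive log-concave sequence.
\end{prop}

\begin{proof}
We use the notation $b_h^{(k)}$ also for $j=-1$ and $k=n$, where $b_h^{(n)}=n[u^h](1-u)^{-a}>0$. Positivity then follows from~\eqref{eq:qi} and Lemma~\ref{lem:C}. Let $i\ge1$ and $k=n-2i\ge3$. By~\eqref{eq:qi}, we must prove
\begin{equation}\label{eq:goal}
C(i-2,k+2)\,C(i,k-2)\le\Bigl(1+\frac1i\Bigr)C(i-1,k)^2.
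\end{equation}
Multiplying by $\varphi$ gives, for all $j$ and $r$,
\begin{equation}\label{eq:step}
C(j+1,r)=C(j,r)-\varepsilon\sum_{l=1}^{r-1}\frac1{l+2}\sum_{h<r-l}b_h^{(r)},
\end{equation}
where the $b_h^{(r)}$ are formed with the exponent $j$.

Take $(j,r)=(i-2,k+2)$. The $b_h^{(r)}$ with $h<r$ are nonnegative, so each inner sum in~\eqref{eq:step} is at most $C(j,r)$. Thus
\begin{equation}\label{eq:low}
C(i-1,k+2)\ge\delta\,C(i-2,k+2),\qquad \delta:=1-\varepsilon S_{k+1}\ge1-\frac{2(k+1)}{3n}\ge\frac{2i}n.
\end{equation}
Now take $(j,r)=(i-1,k-2)$. The $b_h^{(r)}$ with $h<r$ decrease, so each inner sum is at least $(1-l/r)C(j,r)$. Thus
\begin{equation}\label{eq:up}
C(i,k-2)\le(1-\varepsilon S')\,C(i-1,k-2),
\end{equation}
where
\[
S'=\sum_{l=1}^{k-2}\frac{1-l/(k-2)}{l+2}=S_{k-2}-1+\frac{2S_{k-2}}{k-2}.
\]
The number $S_{k-2}/(k-2)$ is the mean of $\frac13,\dots,\frac1k$, so it is at least $2/(k+3)$ by convexity. For $k\ge3$ we have $2/(k+1)\le3/(k+3)$, and hence
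\[
S_{k+1}-S'\le1+\frac1{k+1}+\frac1{k+2}+\frac1{k+3}-\frac4{k+3}\le1.
\]
Therefore $1-\varepsilon S'\le\delta+\varepsilon\le(1+1/i)\,\delta$. Combining this with~\eqref{eq:low} and~\eqref{eq:up}, we find that the left side of~\eqref{eq:goal} is at most
\[
\Bigl(1+\frac1i\Bigr)C(i-1,k+2)\,C(i-1,k-2).
\]
Lemma~\ref{lem:C}(b), with $j=i-1$ and $K=k+2$, now proves~\eqref{eq:goal}.
\end{proof}

\subsection{The inverse \texorpdfstring{$Z$}{Z}-polynomial}

The coefficients of the factor $(1-u)^{-a}$ in~\eqref{eq:Yexp} are not log-concave when $a<1$. A summation by parts replaces them by those of $(1-u)^{-a-1}$, which are.

\begin{prop}\label{prop:Y}
The numbers $[t^i]Y_{B_n(G)}(t)$ with $0\le i\le n$ form a positive log-concave sequence.
\end{prop}

\begin{proof}
Let $\alpha_r=[u^r](1-u)^{-a}$ and $\beta_r=[u^r](1-u)^{-a-1}$, both zero for $r<0$. Put $\lambda=(n+a)/2$ and
\[
w_j=[v^j](1-v)e^{\lambda v}=(\lambda-j)\frac{\lambda^{j-1}}{j!}.
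\]
By~\eqref{eq:Yexp}, we have $[t^i]Y_{B_n(G)}(t)=m^nn!\sum_jw_j\alpha_{i-j}\alpha_{n-i-j}$. The relations $a\beta_r=(r+a)\alpha_r$ and $a\beta_{r-1}=r\alpha_r$ imply
\[
(r+s+a)\,\alpha_r\alpha_s=a(\beta_r\beta_s-\beta_{r-1}\beta_{s-1}).
\]
For $r=i-j$ and $s=n-i-j$, the factor $r+s+a$ equals $2(\lambda-j)$. Summation by parts therefore gives
\[
[t^i]Y_{B_n(G)}(t)=\frac{a\,m^nn!}{2\lambda}\,V(i,n-i),\qquad V(r,s):=\sum_{0\le j\le n/2}w_j\beta_{r-j}\beta_{s-j}.
\]

The sequences $(\beta_r)_{r\ge0}$ and $(w_j)_{0\le j\le n/2}$ are positive and log-concave, so $V(r,s)>0$ for $r,s\ge0$. Termwise products and convolutions preserve log-concavity of nonnegative sequences without internal zeros. Hence $V$ is log-concave in each variable separately. All $2\times2$ minors of the matrix $(\beta_{r-j})_{r,j}$ are nonnegative, and by the Cauchy--Binet formula the same holds for $V$. For $r,s\ge1$, this gives
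\begin{align*}
V(r+1,s-1)V(r,s)&\le V(r,s-1)V(r+1,s),\\
V(r-1,s+1)V(r,s)&\le V(r-1,s)V(r,s+1).
\end{align*}
By separate log-concavity, the product of the right sides is at most $V(r,s)^4$. Thus $V(r+1,s-1)V(r-1,s+1)\le V(r,s)^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
For $n\ge1$ we have $\deg Q_{B_n(G)}(t)<n/2$ and $\deg Y_{B_n(G)}(t)=n$. Propositions~\ref{prop:Q} and~\ref{prop:Y} therefore cover all coefficients.
\end{proof}

\end{document}
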